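# A short proof that functions of halfspaces are learnable in subexponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alman, Patel and Servedio proved that arbitrary Boolean functions of $k$ halfspaces in $\mathbb R^n$ can be PAC learned, under any distribution, in time $2^{\sqrt n(\log n)^{O(k)}}$. We give a short proof. The learner repeatedly puts its sample in Forster position and cuts it with random hyperplanes through the origin. The analysis consists of an exact reweighting identity, Hölder's inequality and one induction. It also gives a better bound: the time is $2^{n^{1/2+o(1)}}$ for all $k=o(\log n)$.

## 1. Introduction

Let $\mathcal C_k$ be the class of functions $f=F(h_1,\dots,h_k)$, where $F:\{\pm1\}^k\to\{\pm1\}$ is arbitrary and each $h_i(x)=\operatorname{sign}(\langle w_i,x\rangle-\theta_i)$ is a halfspace on $\mathbb R^n$, with $\operatorname{sign}(0)=1$. A PAC learner receives independent examples $(x,f(x))$, where $x$ has an arbitrary unknown distribution. With probability $1-\delta$ it must output a hypothesis with error at most $\varepsilon$.

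**Previous results.** Alman, Patel and Servedio [APS] showed how to learn $\mathcal C_k$ in time
$$\operatorname{poly}\big(2^{\sqrt n(\log n)^{O(k)}},\,1/\varepsilon,\,\log(1/\delta)\big).$$
This was the first $2^{o(n)}$ bound even for intersections of two halfspaces, and we know of no other proof of it. Patel and Vempala [PV] then gave a simple algorithm for *intersections* of $k$ halfspaces with margin $\mu$, with exponent $O(\sqrt{n\log(1/\mu)\log k})$. Their result needs a hard or soft margin assumption and does not cover general $F$.

We prove the following. Logarithms are to base 2.

**Theorem 1.** *There is an absolute constant $K$ such that, for all $n\ge2$ and $k\ge1$, the class $\mathcal C_k$ is distribution-free PAC learnable from random examples in time $\operatorname{poly}(2^D,1/\varepsilon,\log(1/\delta))$, where*
$$D\le \sqrt n\,\log n\cdot\Big(K\Big(1+\frac{\log n}{k}\Big)\Big)^{k}.$$

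Since $D\le\sqrt n(\log n)^{O(k)}$, this contains the theorem of [APS] for every $k$. Their bound is $2^{o(n)}$ only for $k=O(\log n/\log\log n)$. Theorem 1 gives $2^{n^{1/2+o(1)}}$ for $k=o(\log n)$, and $2^{o(n)}$ for $k$ up to a small constant times $\log n$. As in [APS], the algorithm computes with real numbers and samples Gaussians, and we count these operations at unit cost.

**What is borrowed.** The overall strategy is that of [APS]: use Forster transforms and lucky random guesses to find a large region on which every $h_i$ is nearly constant, and then boost. We also use their main insight. If fixing one halfspace spoils an earlier one, then the new halfspace can be fixed more efficiently, so one should restart with it. Intersecting many random central halfspaces is the device in Rothvoss's proof [Rot] of Lovett's bound for low-rank matrices [Lov]. Our induction has the shape of the Erdős–Szekeres recurrence for Ramsey numbers.

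**What is new.** There are three simplifications.

1. We follow one random sample point, conditioned on surviving, instead of controlling the surviving set at each step. A block of $t$ lucky cuts then reweights its law *exactly*, by the $t$-th power of a function $\phi$. This removes the Gaussian tail estimates and the advantage and filtering lemmas of [APS].
2. We measure progress by the $L^t$ norm of $\phi$. One use of Hölder's inequality then replaces their margin buckets, qualities and modified impurities.
3. A two-parameter induction replaces their leaderboard and its hierarchy of thresholds. It covers all $k$, so no separate algorithm for large $k$ is needed.

We use no lemma of [APS]. We cite only the three standard tools on which their proof also rests.

## 2. Standard tools

**(A) Algorithmic Forster transform** [For, DTK, DR]. Let $Y$ be a multiset of $N$ nonzero vectors spanning $\mathbb R^d$. A deterministic algorithm using $\operatorname{poly}(N,d)$ operations finds one of the following:

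- weights $z_x>0$ such that $z_x\,x^{\mathsf T}M^{-1}x\le 2d/N$ for all $x\in Y$, where $M=\sum_{x\in Y} z_x xx^{\mathsf T}$;
- a submultiset $Y'$ with $\operatorname{rank}Y'<d|Y'|/N$.

This is the main theorem of [DR], with all marginals and the precision equal to $d/N$.

**(B) Uniform convergence** [BEHW; SB, Theorem 6.8]. Intersections of $s\ge2$ open or closed halfspaces in $\mathbb R^n$ have VC dimension $O(ns\log s)$. For a class of VC dimension $v$ and a sample of size $O(v/\gamma^2)$, with probability $0.95$ every hypothesis has empirical error within $\gamma/4$ of its true error.

**(C) Boosting** [Sch, Fre]. Suppose that for every target in a class and every distribution, a learner running in time $T$ achieves accuracy $\frac12+\gamma$ with probability $0.9$. Then the class is PAC learnable in time $\operatorname{poly}(T,1/\gamma,1/\varepsilon,\log(1/\delta))$.

We use (A) in the following form. Write $\cos(u,v)=\langle u,v\rangle/(\|u\|\|v\|)$.

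**Lemma 2.** *Given a nonempty finite multiset $Y\subseteq\mathbb R^n\setminus\{0\}$, one can compute in deterministic polynomial time a subspace $V$ of dimension $d\ge1$ and a linear isomorphism $A:V\to\mathbb R^d$ such that*
$$\sum_{x\in Y\cap V}\cos^2(u,Ax)\ge\frac{|Y|}{2n}\qquad\text{for all nonzero }u\in\mathbb R^d .$$

*Proof.* Run (A) inside the span of $Y$, and recurse whenever it returns a submultiset. Each recursion lowers the rank and raises the ratio of size to rank. We end with weights on some $Y'\subseteq Y$ whose span $V$, identified with $\mathbb R^d$, satisfies $|Y'|/d\ge|Y|/n$.

Choose $A$ with $AMA^{\mathsf T}=I$. Then $z_x\|Ax\|^2=z_x\,x^{\mathsf T}M^{-1}x\le 2n/|Y|$. So for every unit vector $u$,
$$1=\sum_{x\in Y'}z_x\langle u,Ax\rangle^2\le\frac{2n}{|Y|}\sum_{x\in Y'}\cos^2(u,Ax).\qquad\square$$

## 3. The weak learner

Append a coordinate $1$ to every example and rename the dimension $n$. Now all examples are nonzero and $h_i(x)=\operatorname{sign}\langle w_i,x\rangle$. Fix a finite multiset $S$ of examples labelled by $f$. Lowering the original thresholds slightly changes no $h_i$ on $S$, so we may assume $\langle w_i,x\rangle\ne0$ for all $i$ and all $x\in S$.

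Set
$$\eta=\frac1{8\sqrt n},\qquad \tau=\Big\lceil\frac{\log(8nk)}{\eta}\Big\rceil,\qquad C(j,\ell)=9^j\binom{j+\ell}{j}\tau,$$
$$L=\lceil\log(2/\eta)\rceil,\qquad D=C(k,L),\qquad\gamma=2^{-D-2}.$$

A **round of length $t\geq 1$** acts on a set $Y\subseteq S$ as follows. Compute $(V,A)$ from $Y$ by Lemma 2, draw independent standard Gaussian vectors $g_1,\dots,g_t\in\mathbb R^d$, and replace $Y$ by
$$\{x\in Y\cap V:\ \langle g_1,Ax\rangle>0,\ \dots,\ \langle g_t,Ax\rangle>0\}.$$
If $Y$ is empty, the round does nothing. The **score** of $Y$ is $\big|\sum_{x\in Y}f(x)\big|/|S|$.

> **Algorithm.** For each of the $2^D$ sequences of positive integers with sum at most $D$, repeat the following $2^{2D+4}$ times: start from $Y=S$ and perform rounds with the lengths in the sequence. Return the final set with the highest score.

**Proposition 3.** *With probability at least $0.95$, the returned set has score at least $\gamma$.*

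We prove this in Section 6, after studying runs in which every Gaussian vector is lucky.

## 4. Guided rounds

Let $w\in\{\pm w_1,\dots,\pm w_k\}$. Given a nonempty $Y$ and its pair $(V,A)$, let $\tilde w\in\mathbb R^d$ be the vector with $\langle\tilde w,Ax\rangle=\langle w,x\rangle$ for all $x\in V$. It is nonzero because $V$ contains a point of $S$.

The **guided round** $(w,t)$ is a round of length $t$ in which each Gaussian vector $g$ is conditioned on $\langle g,\tilde w\rangle>0$. This event has probability $\frac12$. Guided rounds occur only in the analysis.

A random hyperplane through the origin separates two vectors at angle $\theta$ with probability $\theta/\pi$. Hence a point $x\in Y$ survives the guided round $(w,t)$ with probability exactly $2^{-t}\phi_w(x,Y)^t$, where
$$\phi_w(x,Y)=\begin{cases}1+\frac2\pi\arcsin\big(\cos(\tilde w,Ax)\big)&\text{if }x\in V,\\[2pt] 0&\text{otherwise.}\end{cases}$$
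Note that
$$0\le\phi_w\le2,\qquad\text{and}\qquad\phi_w(x,Y)\le1\ \text{ whenever }\langle w,x\rangle<0. \tag{1}$$

For a fixed sequence $P$ of guided rounds, let $|P|$ be the sum of their lengths, and let $Y_P$ be the random set they produce from $S$. Let $\mathbf x$ be an independent uniform point of $S$. Write $\Pr_P$ and $\mathbb E_P$ for probability and expectation over the pair $(\mathbf x,Y_P)$, **conditioned on $\mathbf x\in Y_P$**. Under this law, $\phi_w$ means $\phi_w(\mathbf x,Y_P)$, and a set $B\subseteq S$ stands for the event $\mathbf x\in B$.

Let $Q=P+(w,t)$ be $P$ followed by the round $(w,t)$. The survival formula gives
$$\Pr[\mathbf x\in B\cap Y_Q]=2^{-t}\,\Pr[\mathbf x\in Y_P]\;\mathbb E_P[\mathbf 1_B\,\phi_w^t]. \tag{2}$$

Define the **rate** of $(w,t)$ after $P$ as
$$\rho_P(w,t)=\tfrac1t\log\mathbb E_P[\phi_w^t].$$
A **plan** is a sequence of guided rounds, possibly empty, each of which has nonnegative rate after the rounds before it. By (2) with $B=S$ and induction, every plan satisfies
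$$\Pr[\mathbf x\in Y_P]\ge2^{-|P|}. \tag{3}$$
In particular, the conditioning is always well defined for plans. If $Q=P+(w,t)$ is a plan, dividing (2) by its case $B=S$ gives the reweighting identity
$$\Pr\nolimits_Q[B]=\frac{\mathbb E_P[\mathbf 1_B\,\phi_w^t]}{\mathbb E_P[\phi_w^t]}\le\mathbb E_P[\mathbf 1_B\,\phi_w^t]. \tag{4}$$

**Lemma 4.** *Let $P$ be a plan.*

*(a) The rate $\rho_P(w,t)$ is at most $1$ and is nondecreasing in $t$.*

*(b) If $\rho_P(w,t)\ge r\ge0$, then $\Pr_{P+(w,t)}[\langle w,\mathbf x\rangle<0]\le2^{-rt}$.*

*(c) For every $i$, one of the rounds $(w_i,\tau)$ and $(-w_i,\tau)$ has rate at least $\eta$ after $P$.*

*Proof.* (a) The rate is the logarithm of the $L^t$ norm of $\phi_w$ on a probability space, and $\phi_w\le2$.

(b) Take $B=\{x\in S:\langle w,x\rangle<0\}$ in (4). The numerator is at most $1$ by (1), and the denominator is at least $2^{rt}$.

(c) Let $c=|\cos(\tilde w_i,A\mathbf x)|$ if $\mathbf x\in V$, and $c=0$ otherwise. Under $\Pr_P$, given $Y_P$, the point $\mathbf x$ is uniform on $Y_P$. So Lemma 2 gives $\mathbb E_P[c^2]\ge1/(2n)$. Since $c\le1$, we have $c\ge1/(2\sqrt n)$ with probability at least $1/(4n)$. On this event,
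$$\max(\phi_{w_i},\phi_{-w_i})\ge1+\tfrac2\pi c\ge1+2\eta\ge2^{2\eta}.$$
Using $2^{\eta\tau}\ge8n$, we get
$$\mathbb E_P[\phi_{w_i}^\tau]+\mathbb E_P[\phi_{-w_i}^\tau]\ge\frac{2^{2\eta\tau}}{4n}\ge2\cdot2^{\eta\tau}.\qquad\square$$

## 5. Fixing all the halfspaces

A plan $P$ **fixes** $i$ if $h_i(\mathbf x)$ takes a single value with $\Pr_P$-probability at least $1-\frac1{4k}$. By Lemma 4, one round can fix any one index. Later rounds may undo this, but the next proof shows that they can do so only by revealing a round with twice the rate.

**Lemma 5.** *Let $P$ be a plan, let $I\subseteq\{1,\dots,k\}$ have size $j$, and let $\ell\ge0$ be an integer. One can append to $P$ rounds guided by vectors in $\{\pm w_i:i\in I\}$, of total length at most $C(j,\ell)$, to obtain a plan for which at least one of the following holds:*

*(i) the plan fixes every $i\in I$;*

*(ii) the last appended round has rate at least $2^\ell\eta$.*

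*Proof.* We use induction on $j+\ell$, for all $P$ and $I$ at once. If $j=0$, append nothing. If $j\ge1$ and $\ell=0$, use Lemma 4(c).

Now let $j,\ell\ge1$, and put
$$r=2^{\ell-1}\eta,\qquad C=C(j-1,\ell),\qquad T=4C,\qquad\beta=2^{-rT}.$$
Every extension of $P$ built below adds length at most $C(j,\ell-1)+T+C+T$. By Pascal's rule, this equals $C(j,\ell)$.

*Step 1: fix one index strongly.* Apply the induction hypothesis to $(P,I,\ell-1)$. If it gives (i), we are done. Otherwise it ends with a round $(w,t)$ of rate at least $r$, where $w=\pm w_i$ for some $i\in I$. Replace this last round by $(w,t+T)$, and call the result $P_0$. By Lemma 4(a), the rate is still at least $r$, so $P_0$ is a plan. By Lemma 4(b), the set $B=\{x\in S:\langle w,x\rangle<0\}$ satisfies
$$\Pr\nolimits_{P_0}[B]\le\beta.$$

*Step 2: fix the other indices.* Apply the induction hypothesis to $(P_0,I\setminus\{i\},\ell)$. If it gives (ii), we are done. Otherwise we obtain plans
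$$P_a=P_{a-1}+(v_a,t_a)\quad(a=1,\dots,s),\qquad t_1+\dots+t_s\le C,$$
where $s\ge0$ and $P_s$ fixes every index in $I\setminus\{i\}$.

If $\rho_{P_{a-1}}(v_a,T)\ge2r$ for some $a$, then $P_{a-1}+(v_a,T)$ satisfies (ii). So we may assume that
$$\mathbb E_{P_{a-1}}[\phi_{v_a}^T]\le2^{2rT}=\beta^{-2}\qquad\text{for all }a. \tag{5}$$

*Step 3: the first index is still fixed.* Let $b_a=\Pr_{P_a}[B]$. By (4), Hölder's inequality and (5),
$$b_a\le\mathbb E_{P_{a-1}}[\mathbf 1_B\,\phi_{v_a}^{t_a}]\le b_{a-1}^{\,1-t_a/T}\,\beta^{-2t_a/T}.$$
Equivalently, $\beta^2b_a\le(\beta^2b_{a-1})^{1-t_a/T}$.

We have $\beta^2b_0\le\beta^3<1$ and $\prod_a(1-t_a/T)\ge1-C/T=\frac34$. Iterating therefore gives $\beta^2b_s\le\beta^{9/4}$. Hence
$$b_s\le\beta^{1/4}=2^{-rC}\le2^{-\eta\tau}\le\frac1{4k}.$$
So $P_s$ also fixes $i$, and (i) holds. $\square$

## 6. Completing the proof

*Proof of Proposition 3.* Apply Lemma 5 to the empty plan, with $I=\{1,\dots,k\}$ and $\ell=L$. Alternative (ii) is impossible, because $2^L\eta\ge2$ and rates are at most $1$. So some plan $P$ with $|P|\le D$ fixes every index.

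By a union bound, there is a sign $b$ with $\Pr_P[f(\mathbf x)=b]\ge\frac34$. Together with (3), this gives
$$\mathbb E[\operatorname{score}(Y_P)]\ge\mathbb E\big[b\,f(\mathbf x)\,\mathbf 1_{\mathbf x\in Y_P}\big]\ge\tfrac12\Pr[\mathbf x\in Y_P]\ge2\gamma.$$
Scores lie in $[0,1]$, so $Y_P$ has score at least $\gamma$ with probability at least $\gamma$.

Now compare $P$ with an unguided run that has the same round lengths. The guided run conditions each of at most $D$ Gaussian vectors on an event of probability $\frac12$ given the past. Its law thus has density at most $2^D$ with respect to the law of the unguided run. So the unguided run reaches score at least $\gamma$ with probability at least $2^{-D}\gamma=2^{-2D-2}$. The algorithm makes $2^{2D+4}$ independent runs with these lengths, and all of them fail with probability at most $e^{-4}<0.05$. $\square$

*Proof of Theorem 1.* The returned set has the form $S\cap R$, where $R$ is the intersection of the subspaces and cuts used in its run. The subspaces intersect in a subspace, and each cut is a linear inequality in $x$. So $R$ is an explicit intersection of at most $2n+D$ halfspaces.

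Let $h$ predict the majority label of $S\cap R$ on $R$, and the majority label of $S\setminus R$ elsewhere. Then
$$\frac1{|S|}\sum_{x\in S}f(x)h(x)=\operatorname{score}(S\cap R)+\operatorname{score}(S\setminus R).$$
By Proposition 3, with probability at least $0.95$ the hypothesis $h$ has accuracy at least $\frac12+\frac\gamma2$ on $S$.

The positive set of $h$ is $R$, its complement, the empty set or all of $\mathbb R^n$. By (B), such hypotheses form a class of VC dimension $\operatorname{poly}(n,D)$. Take $S$ to be a random sample of size $\operatorname{poly}(n,D)/\gamma^2=2^{O(D)}$. Then, with probability at least $0.9$, $h$ has true accuracy at least $\frac12+\frac\gamma4$. This weak learner runs in time $2^{O(D)}$, so (C) gives a PAC learner with running time $\operatorname{poly}(2^D,1/\varepsilon,\log(1/\delta))$.

Finally, $\tau=O(\sqrt n\log(nk))$, $L=O(\log n)$ and $\binom{k+L}{k}\le\big(e(1+L/k)\big)^k$. Therefore
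$$D=9^k\binom{k+L}{k}\tau\le\sqrt n\,\log n\cdot\Big(K\Big(1+\frac{\log n}k\Big)\Big)^k$$
for an absolute constant $K$, which also absorbs the coordinate added in Section 3. $\square$
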